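\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\overline{#1}}

\title[A nonlocal Simons identity]{A nonlocal Simons identity and sharp inequalities for Clifford and Cartan hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an exact two-point identity for closed oriented minimal submanifolds of unit spheres, in every dimension and codimension. It gives a sharp lower bound for a Green energy, with equality only for great spheres and the minimal Clifford hypersurfaces. A consequence is a volume bound, independent of the codimension, for centrally symmetric submanifolds. For embedded minimal hypersurfaces of constant scalar curvature we prove a second sharp inequality, with equality only for Cartan's hypersurfaces. This inequality also shows that Cartan's hypersurfaces are determined by their spectra.
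\end{abstract}

\section{\textbf{Introduction}}

A hypersurface of $S^{n+1}(1)$ is \emph{isoparametric} if its principal curvatures are constant. Each isoparametric family has one minimal member. If this member has $g$ distinct principal curvatures, then its second fundamental form has squared norm $S=(g-1)n$. For $g=1$ it is a great sphere, and for $g=2$ it is a \emph{Clifford hypersurface}
$$S^p(\sqrt{p/n})\times S^q(\sqrt{q/n}),\qquad p+q=n.$$
For $g=3$ it is one of the four \emph{Cartan hypersurfaces} \cite{Car39}. These have $n=3,6,12,24$ and principal curvatures $0,\pm\sqrt3$, each of multiplicity $n/3$.

Ge, Tang and Yan \cite{GTY} proved sharp inequalities for the normal scalar curvature on isoparametric focal submanifolds and determined where equality holds. Their inequalities start from an isoparametric family. We consider the converse question: which inequalities, valid for general minimal submanifolds, single out the isoparametric examples?

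The model is the Simons inequality \cite{Sim68}, whose equality case was found in \cite{CdCK70,Law69}. The sharp first gap for $S$ in arbitrary codimension is studied in \cite{GJL26}. Two well-known problems lie beyond these results.

The first concerns volume. The Solomon--Yau conjecture, proved in \cite{OAI26}, says that the least volume of a closed minimal hypersurface that is not totally geodesic is attained by a Clifford hypersurface. In arbitrary codimension, volume gaps were obtained in \cite{CLY84,GL26,WX26}, but the sharp statement is open in general.

The second is the second gap in Chern's conjecture, going back to Peng and Terng \cite{PT83}. It predicts that a constant $S>n$ satisfies $S\ge 2n$. For $n\ge4$ it is known that $S>8n/5$ \cite{LXXZ26}. The full statement is known when the trace of the cube of the shape operator is also constant \cite{GTYZ26,Gua26}.

This paper does not settle either problem. It proves one sharp inequality in each direction and classifies the equality cases.

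All manifolds are connected, $n\ge2$, and $\omega_k$ is the volume of $S^k(1)$. For $-1\le s<1$ put
\begin{equation}\label{KE}
\begin{split}
K(s)&=\frac{n+1}{\omega_n}(1-s^2)^{-\frac{n+2}{2}}\int_{-1}^s(1-u^2)^{\frac n2}\,du>0,\\
E(s)&=K(0)-n\int_0^s(s-u)K(u)\,du .
\end{split}
\end{equation}
Up to a linear term, $-E/n$ is the Green function of $-\Delta-n$ on $S^n(1)$. This function also appears in Berg's solution of the Christoffel problem \cite{Ber69}. For $n=2$, one has $E(s)=\frac1{2\pi}(1+s\log(1-s))$.

Let $M^n\subset S^{N-1}(1)$ be closed and oriented, with volume $|M|$. For a positive orthonormal basis $e_1,\dots,e_n$ of $T_xM$, set
$$\tau_x=x\wedge e_1\wedge\dots\wedge e_n\in\Lambda^{n+1}\R^N,\qquad \mathfrak b=\int_M\tau_x\,dx .$$
We call $M$ \emph{balanced} if $\mathfrak b=0$. Its \emph{Green energy} is
$$\mathcal E(M)=\frac1{|M|}\int_M\!\int_M E(\langle x,y\rangle)\,dx\,dy .$$

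\begin{thm}\label{thm1}
Let $M^n\subset S^{N-1}(1)$ be a closed oriented embedded minimal submanifold of any codimension. Then
\begin{equation}\label{main}
\mathcal E(M)-2+\frac{|\mathfrak b|^2}{\omega_n|M|}
=\frac1{2|M|}\int_M\!\int_M K(\langle x,y\rangle)\,|y\wedge\tau_x-x\wedge\tau_y|^2\,dx\,dy .
\end{equation}
In particular
$$\mathcal E(M)\ge2-\frac{|\mathfrak b|^2}{\omega_n|M|}.$$
Equality holds if and only if $M$ is a great sphere, or a Clifford hypersurface of a great $S^{n+1}(1)$.
\end{thm}

A great sphere has energy $1$, and every Clifford hypersurface is balanced and has energy $2$. So among balanced minimal submanifolds, the minimizers of $\mathcal E$ are exactly the Clifford hypersurfaces. This holds in every codimension and for all $(p,q)$ at once.

\begin{rem}
The right side of \eqref{main} plays the role of the term $\int|\nabla B|^2$ in the Simons identity, where $B$ is the second fundamental form. If $y=\exp_x(tv)$ with $|v|=1$, Taylor expansion gives
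\begin{multline*}
|y\wedge\tau_x-x\wedge\tau_y|^2\\
=t^6\Big(\tfrac1{36}|(\nabla_vB)(v,v)|^2+\tfrac14\sum_i|B(v,v)\wedge B(v,e_i)|^2\Big)+O(t^7).
\end{multline*}
\end{rem}

The identity has the following consequence for the volume itself.

\begin{cor}\label{cor1}
In Theorem \ref{thm1}, suppose that $M=-M$. Then
$$\frac{|M|}{\omega_n}\ \ge\ 1+\frac{2\omega_{n-1}}{n\,\omega_n}\Big(1-\frac{|\mathfrak b|^2}{\omega_n|M|}\Big),$$
with equality only for a great sphere. In particular, if $\tau_{-x}=-\tau_x$, then $|M|>\omega_n+\frac2n\,\omega_{n-1}$.
\end{cor}

The Clifford hypersurfaces satisfy $\tau_{-x}=-\tau_x$. Table \ref{tab} compares the last bound with their volumes.

\begin{table}[h]
\caption{Volume divided by $\omega_n$}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$ & 2 & 3 & 4 & 5 & 6\\ \hline
lower bound, any codimension & 1.500 & 1.424 & 1.375 & 1.340 & 1.313\\ \hline
least Clifford hypersurface & 1.571 & 1.540 & 1.500 & 1.487 & 1.473\\ \hline
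\end{tabular}
\end{table}

Next we turn to $g=3$. For a hypersurface with shape operator $A$, write $f_k=\tr A^k$, and let a bar denote the mean value over $M$. Let $\lambda_1$ be the first positive eigenvalue of $-\Delta$. We use the following theorem of R. Chen.

\medskip
\noindent\textbf{Theorem (\cite{Che26}).} \emph{A closed embedded minimal hypersurface of $S^{n+1}(1)$ with constant $S$ has $\lambda_1=n$.}

\begin{thm}\label{thm2}
Let $M^n$ be a closed orientable minimal hypersurface immersed in $S^{n+1}(1)$, with constant $S>n$. Suppose that $M$ is embedded or, more generally, that $\lambda_1=n$. Then
\begin{equation}\label{cartan}
\av{f_4}\ \ge\ \frac{S(2n+6-S)}2+\frac{4\,(\av{f_3})^2}{4S-n}.
\end{equation}
Equality holds if and only if $M$ covers a Cartan hypersurface.
\end{thm}

Thus the second gap holds for such hypersurfaces whenever $\av{f_4}\le3S$. Moreover, any counterexample among them must be quantitatively far from the case of constant $f_3$ treated in \cite{GTYZ26,Gua26}.

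\begin{cor}\label{cor2}
In Theorem \ref{thm2}, if $S\le2n$, then
$$\av{f_3^2}-(\av{f_3})^2\ \ge\ \tfrac16\,S\,(2n-S)(4n+12-S).$$
\end{cor}

The last corollary assumes neither embeddedness nor constant scalar curvature.

\begin{cor}\label{cor3}
Suppose that a closed orientable minimal hypersurface immersed in $S^{n+1}(1)$ has the same spectra on functions, $1$-forms and $2$-forms as a Cartan hypersurface. Then it is congruent to that Cartan hypersurface.
\end{cor}

The proof of Theorem \ref{thm1} combines two formulas at a point of $M$. One is a version of the classical monotonicity formula (cf. \cite{CG92,CLY84}). The other is an oriented formula in the spirit of Gauss's solid angle integral. The key fact is that the two have the same kernel $K$, so their difference is a square. In codimension one, the quantity being symmetrized is the numerator of Brendle's two-point function \cite{Bre13}. Theorem \ref{thm2} applies the Poincar\'e inequality to a matrix-valued function modelled on the Hessian of Cartan's cubic.

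The paper is organized as follows. In Section \ref{s2} we prove the identity \eqref{main}. Section \ref{s3} determines its equality case and proves Corollary \ref{cor1}. Theorem \ref{thm2} is proved in Section \ref{s4}, and its corollaries in Section \ref{s5}.

\section{Proof of the nonlocal Simons identity}\label{s2}

\subsection{The kernels}
Define
$$\varphi(s)=\frac1{\omega_n}(1-s^2)^{-\frac n2}\int_{-1}^s(1-u^2)^{\frac n2-1}\,du .$$
The substitution $u=-1+(1+s)v$ shows that $\varphi$ is smooth on $[-1,1)$. It satisfies
\begin{equation}\label{phi}
(1-s^2)\varphi'-ns\varphi=\frac1{\omega_n},\qquad
\lim_{\varepsilon\to0}\varepsilon^n\varphi(\cos\varepsilon)=\frac1{\omega_{n-1}} .
\end{equation}
The limit follows from $\int_{-1}^1(1-u^2)^{n/2-1}du=\omega_n/\omega_{n-1}$.

\begin{lem}\label{kernels}
We have
\begin{gather}
K=s\varphi'+n\varphi,\qquad \varphi'=sK+\frac1{\omega_n},\label{k1}\\
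(1-s^2)K+sE'-E=\frac{(n+1)s}{\omega_n},\qquad
\lim_{\varepsilon\to0}\varepsilon^nE'(\cos\varepsilon)=-\frac n{\omega_{n-1}}.\label{k2}
\end{gather}
\end{lem}

\begin{proof}
Put $\widetilde K=s\varphi'+n\varphi$. By \eqref{phi}, $\varphi'=s\widetilde K+1/\omega_n$. Hence $\varphi''=\widetilde K+s\widetilde K'$. Substituting both into $\widetilde K'=s\varphi''+(n+1)\varphi'$ gives
\begin{equation}\label{ode}
(1-s^2)\widetilde K'-(n+2)s\widetilde K=\frac{n+1}{\omega_n}.
\end{equation}
The only solution of \eqref{ode} bounded at $s=-1$ is the function $K$ in \eqref{KE}. This proves \eqref{k1}.

Since $E''=-nK$, the two sides of the first equation in \eqref{k2} have the same derivative by \eqref{ode}. Both vanish at $s=0$. Finally,
$$E'(s)=-ns\varphi(s)-n(n-1)\int_0^s\varphi,$$
and the integral is $o(\varepsilon^{-n})$ at $s=\cos\varepsilon$. This gives the limit.
\end{proof}

\subsection{Three formulas at a point}
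Fix $y\in M$. As functions of $x\in M$, put
$$s=\langle x,y\rangle,\qquad a=|y\wedge\tau_x| .$$
Then $a$ is the length of the component of $y$ normal to $\R x\oplus T_xM$. Minimality gives
$$\Delta s=-ns,\qquad |\nabla s|^2=1-s^2-a^2,$$
and in particular $\int_Ms=0$. For a smooth function $\psi$ on $[-1,1)$ we therefore have
\begin{equation}\label{radial}
\Delta\psi(s)=(1-s^2)\psi''-ns\psi'-a^2\psi''\qquad\text{on }M\setminus\{y\}.
\end{equation}

Let $D_\varepsilon=\{x\in M: s>\cos\varepsilon\}$. Since $M$ is embedded, $D_\varepsilon$ is a disc about $y$ for small $\varepsilon$. Its volume is $(1+o(1))\,\omega_{n-1}\varepsilon^n/n$. As $\psi'(s)$ is constant on $\partial D_\varepsilon$, the divergence theorem gives
\begin{equation}\label{flux}
\int_{M\setminus D_\varepsilon}\Delta\psi(s)
=-\psi'(\cos\varepsilon)\int_{D_\varepsilon}\Delta s
=(1+o(1))\,\omega_{n-1}\varepsilon^n\psi'(\cos\varepsilon).
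\end{equation}

Put $r=|x-y|$. Near the diagonal, $a=O(r^2)$, while $K$ and $\varphi'$ are $O(r^{-n-2})$. Also $E=O(r^{2-n})$, or $O(|\log r|)$ when $n=2$. So all the integrals below converge absolutely, uniformly in $y$.

\begin{lem}\label{even}
For every $y\in M$,
\begin{equation}\label{e1}
\int_M\varphi'(s)\,a^2\,dx=\frac{|M|}{\omega_n}-1,\qquad
\int_MK(s)\,a^2\,dx=\int_ME(s)\,dx-1 .
\end{equation}
\end{lem}

\begin{proof}
If $\psi'=\varphi$, then \eqref{phi} and \eqref{radial} give $\Delta\psi(s)=1/\omega_n-\varphi'a^2$. The right side of \eqref{flux} tends to $1$. This proves the first formula.

For $\psi=E$, \eqref{k2} and \eqref{radial} give
$$\Delta E(s)=-nE-\frac{n(n+1)}{\omega_n}\,s+nKa^2 .$$
Now the right side of \eqref{flux} tends to $-n$. Since $\int_Ms=0$, the second formula follows.
\end{proof}

The next formula is the oriented counterpart of the second one.

\begin{lem}\label{odd}
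For every $y\in M$,
\begin{equation}\label{e2}
\int_MK(s)\,\langle y\wedge\tau_x,\,x\wedge\tau_y\rangle\,dx=1-\frac{\langle\mathfrak b,\tau_y\rangle}{\omega_n}.
\end{equation}
\end{lem}

\begin{proof}
We identify multivectors with forms by the Euclidean metric, and write $\iota$ for interior multiplication. For vectors $u,v$ and multivectors $\alpha,\beta$ of the same degree,
\begin{equation}\label{wedge}
\langle u\wedge\alpha,v\wedge\beta\rangle=\langle u,v\rangle\langle\alpha,\beta\rangle-\langle\iota_v\alpha,\iota_u\beta\rangle .
\end{equation}
Let $\xi_x=e_1\wedge\dots\wedge e_n$, so that $\tau_x=x\wedge\xi_x$ and $\iota_x\tau_x=\xi_x$. Put
$$\eta=\langle\xi_x,\xi_y\rangle,\qquad \sigma=\langle\tau_x,\tau_y\rangle,\qquad w=\langle y\wedge\tau_x,x\wedge\tau_y\rangle .$$
Two applications of \eqref{wedge} give
\begin{equation}\label{rel}
\langle\iota_y\xi_x,\iota_x\xi_y\rangle=s\eta-\sigma,\qquad w=s\sigma-\eta .
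\end{equation}

Regard $\xi_y$ as a constant $n$-form on $\R^N$ and $x$ as the position vector field. Then $d(\iota_x\xi_y)=n\,\xi_y$. Consider the $(n-1)$-form
$$\theta=\varphi(s)\,\iota_x\xi_y\qquad\text{on }M\setminus\{y\}.$$
By \eqref{rel} and \eqref{k1},
\begin{align*}
d\theta(\xi_x)&=\varphi'\langle y\wedge\iota_x\xi_y,\xi_x\rangle+n\varphi\,\eta
=\varphi'(s\eta-\sigma)+n\varphi\,\eta\\
&=K\eta-\Big(sK+\frac1{\omega_n}\Big)\sigma=-Kw-\frac{\sigma}{\omega_n}.
\end{align*}

Apply Stokes' theorem first to $M\setminus D_\varepsilon$ and then to $D_\varepsilon$:
$$\int_{M\setminus D_\varepsilon}d\theta
=-\varphi(\cos\varepsilon)\int_{\partial D_\varepsilon}\iota_x\xi_y
=-n\,\varphi(\cos\varepsilon)\int_{D_\varepsilon}\eta\,dx .$$
Since $\eta\to1$ as $x\to y$, the last expression tends to $-1$ by \eqref{phi}. As $\int_M\sigma\,dx=\langle\mathfrak b,\tau_y\rangle$, we obtain \eqref{e2}.
\end{proof}

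\subsection{The identity}
Integrate \eqref{e2} and the second formula of \eqref{e1} over $y\in M$:
\begin{equation}\label{two}
\begin{split}
\int_M\!\int_M K\,|y\wedge\tau_x|^2&=|M|\,(\mathcal E(M)-1),\\
\int_M\!\int_M K\,\langle y\wedge\tau_x,x\wedge\tau_y\rangle&=|M|-\frac{|\mathfrak b|^2}{\omega_n}.
\end{split}
\end{equation}
The kernel is symmetric in $x$ and $y$. Hence the first integral minus the second equals
$$\frac12\int_M\!\int_M K\,|y\wedge\tau_x-x\wedge\tau_y|^2 .$$
This proves \eqref{main}.\qed

\section{The equality case and the volume bound}\label{s3}

\subsection{The equality case}
Since $K>0$, equality holds in Theorem \ref{thm1} exactly when
\begin{equation}\label{sym}
y\wedge\tau_x=x\wedge\tau_y\qquad\text{for all }x,y\in M.
\end{equation}
On a great sphere both sides vanish. Suppose now that \eqref{sym} holds and that $M$ is not a great sphere.

We first reduce the codimension. Write $W_x=\R x\oplus T_xM$, fix $x$, and let $\pi$ be the orthogonal projection onto $W_x^\perp$. The open set $U=\{y\in M:\pi(y)\ne0\}$ is not empty.

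For $y\in U$, the two sides of \eqref{sym} are the same nonzero simple $(n+2)$-vector. Hence $T_yM\subset W_x+\R y$, that is, $\pi(T_yM)\subset\R\,\pi(y)$. It follows that $\pi(y)/|\pi(y)|$ is locally constant on $U$. So an open subset of $M$ lies in a linear subspace $V$ of dimension $n+2$. Linear functions restrict to eigenfunctions on $M$, so unique continuation gives $M\subset V$. As $M$ is not a great sphere, it spans $V$.

Choose the unit normal $\nu$ of $M$ in the unit sphere of $V$ so that $\nu_x\wedge\tau_x$ is a fixed volume element of $V$. Then \eqref{sym} reads
\begin{equation}\label{sym2}
\langle y,\nu_x\rangle=\langle x,\nu_y\rangle .
\end{equation}
Let $y$ run through a basis of $V$ consisting of points of $M$. This shows that $\nu_x=Qx$ for a constant linear map $Q$. Therefore $\Delta\nu=Q\Delta x=-n\nu$.

On any minimal hypersurface, $\Delta\nu=-S\nu$. Thus $S\equiv n$. By the theorem of Chern--do Carmo--Kobayashi and Lawson \cite{CdCK70,Law69}, $M$ is a Clifford hypersurface.

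Conversely, at a point $x=(u,v)$ of a Clifford hypersurface,
$$\nu_x=\big(\sqrt{q/p}\;u,\,-\sqrt{p/q}\;v\big).$$
This is a symmetric linear function of $x$, so \eqref{sym2} holds. The proof of Theorem \ref{thm1} is complete.\qed

\subsection{Proof of Corollary \ref{cor1}}
Write $\varphi=\sum\varphi_js^j$ on $(-1,1)$. By the definition of $\varphi$ and \eqref{phi},
$$\varphi_0=\frac1{2\omega_{n-1}},\qquad\varphi_1=\frac1{\omega_n},\qquad(j+2)\varphi_{j+2}=(n+j)\varphi_j .$$
The even parts of $K$ and $\varphi'$ are
$$K^{\rm ev}=\sum_j(n+2j)\varphi_{2j}\,s^{2j},\qquad(\varphi')^{\rm ev}=\sum_j(2j+1)\varphi_{2j+1}\,s^{2j}.$$
All their coefficients are positive. Let $r_j$ be the ratio of the coefficient of $s^{2j}$ in the first series to that in the second. Then
$$r_0=\frac{n\,\omega_n}{2\omega_{n-1}},\qquad
\frac{r_{j+1}}{r_j}=\frac{(2j+1)(n+2j+2)}{(2j+2)(n+2j+1)}<1 .$$
Hence $K^{\rm ev}(s)<r_0\,(\varphi')^{\rm ev}(s)$ for $0<|s|<1$.

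Since $M=-M$, the map $x\mapsto-x$ preserves $a$ and changes the sign of $s$. So only the even parts of the kernels contribute to the left sides of \eqref{e1}. By \eqref{two}, \eqref{main} and \eqref{e1},
$$|M|-\frac{|\mathfrak b|^2}{\omega_n}\le\int_M\!\int_MKa^2
\le r_0\int_M\!\int_M\varphi'a^2=r_0|M|\Big(\frac{|M|}{\omega_n}-1\Big).$$
The second inequality is strict unless $a\equiv0$, in which case $M$ is a great sphere. Finally, if $\tau_{-x}=-\tau_x$, then $\mathfrak b=0$ and $M$ is not a great sphere.\qed

\section{The inequality for Cartan hypersurfaces}\label{s4}

Let $M$ be as in Theorem \ref{thm2}, with position vector $x$ and unit normal $\nu$. Extend $A$ by zero on $\R x\oplus\R\nu$. It then becomes a function on $M$ with values in the symmetric $(n+2)\times(n+2)$ matrices.

Write $u\odot v=u\otimes v+v\otimes u$, and let $D_i$ be the Euclidean derivative along $e_i$. The Gauss and Weingarten formulas give
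\begin{equation}\label{der}
\begin{split}
D_iA&=\nabla_iA+A^2e_i\odot\nu-Ae_i\odot x,\\
D_i(x\odot\nu)&=e_i\odot\nu-Ae_i\odot x,\\
D_i(\nu\otimes\nu)&=-Ae_i\odot\nu .
\end{split}
\end{equation}
Since $S$ is constant, the Simons identity gives
$$\sum_i\nabla_i\nabla_iA=(n-S)A,\qquad|\nabla A|^2=S(S-n).$$

\begin{lem}\label{means}
We have $\av{x\odot\nu}=0$, $\av A=0$ and $\rho:=|\av{\nu\otimes\nu}|^2<\frac12$.
\end{lem}

\begin{proof}
The components of $x$ and $\nu$ are eigenfunctions with the different eigenvalues $n$ and $S$. Hence $\av{x\odot\nu}=0$. Averaging
$$\Delta(x\odot\nu)=-(n+S)\,x\odot\nu-4A$$
then gives $\av A=0$.

Let $e\in\R^{n+2}$ be a unit vector. Since $\tr A=0$, each principal curvature satisfies $\kappa_i^2\le\frac{n-1}nS$. Therefore
$$S\,\av{\langle\nu,e\rangle^2}=\av{|\nabla\langle\nu,e\rangle|^2}=\av{|Ae|^2}
\le\frac{n-1}n\,S\,\big(1-\av{\langle\nu,e\rangle^2}\big).$$
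So all eigenvalues of $\av{\nu\otimes\nu}$ lie in $[0,\frac12)$. Their sum is $1$, and thus $\rho<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For a constant $\beta$, put
$$\mathcal Q=A-2\,x\odot\nu+\beta\,\nu\otimes\nu .$$
By \eqref{der},
\begin{equation}\label{DQ}
D_i\mathcal Q=\nabla_iA+(A^2-\beta A-2)e_i\odot\nu+Ae_i\odot x .
\end{equation}
The three terms are mutually orthogonal. Hence
\begin{align*}
|D\mathcal Q|^2&=S(S-n)+2\big(f_4-4S+4n-2\beta f_3+\beta^2S\big)+2S,\\
|\mathcal Q|^2&=S+8+\beta^2 .
\end{align*}
By Lemma \ref{means}, $|\av{\mathcal Q}|^2=\beta^2\rho$. Since $\lambda_1=n$, the Poincar\'e inequality for the entries of $\mathcal Q$ says
$$\av{|D\mathcal Q|^2}\ge n\big(\av{|\mathcal Q|^2}-|\av{\mathcal Q}|^2\big).$$
This is
\begin{equation}\label{beta}
S(S-2n-6)+2\av{f_4}-4\beta\av{f_3}+\beta^2\big(2S-n+n\rho\big)\ge0 .
\end{equation}
Take $\beta=4\av{f_3}/(4S-n)$ and use $\rho<\frac12$. We obtain \eqref{cartan}, with strict inequality if $\av{f_3}\ne0$.

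Suppose that equality holds. Then $\beta=0$, $\av{\mathcal Q}=0$, and equality holds in the Poincar\'e inequality. So $\Delta\mathcal Q=-n\mathcal Q$. Differentiate \eqref{DQ} and take the block of $\Delta\mathcal Q$ that maps $TM$ to $TM$. This gives
$$(n-S)A-2(A^2-2)A+2A=-nA,$$
that is,
$$2A^3=(2n+6-S)A .$$
The principal curvatures thus lie in a fixed set of at most three numbers. By continuity they are constant, so $M$ is isoparametric with $g\le3$. Since $S>n$, we have $g=3$. By Cartan's classification \cite{Car39}, $M$ covers a Cartan hypersurface.

Conversely, a Cartan hypersurface has $S=2n$, $f_3=0$ and $f_4=6n$. These values give equality in \eqref{cartan}.
\end{proof}

\section{The second gap and the spectrum}\label{s5}

\subsection{Proof of Corollary \ref{cor2}}
We use the integral identities of Peng and Terng \cite{PT83}, and recall their derivation. In a principal frame put $h_{ijk}=(\nabla_kA)_{ij}$ and
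$$\mathcal A=\sum\kappa_i^2h_{ijk}^2,\qquad
\mathcal B=\sum\kappa_i\kappa_jh_{ijk}^2,\qquad
\mathcal C=\sum\kappa_ih_{ijk}^2 .$$
The Simons identity gives
$$\tfrac13\Delta f_3=(n-S)f_3+2\mathcal C,\qquad
\tfrac14\Delta f_4=(n-S)f_4+2\mathcal A+\mathcal B .$$
Taking mean values, we find
\begin{equation}\label{i1}
2\av{\mathcal C}=(S-n)\av{f_3},\qquad\av{2\mathcal A+\mathcal B}=(S-n)\av{f_4}.
\end{equation}

The tensor $P=A^2$ is divergence free because $S$ is constant. It also satisfies $\sum\nabla_kP_{ij}\nabla_iP_{kj}=\mathcal A+3\mathcal B$. Integrate by parts, and then use the Ricci identity and the Gauss equation:
\begin{equation}\label{i2}
\av{\mathcal A+3\mathcal B}
=-\frac12\,\av{\sum_{i,j}(1+\kappa_i\kappa_j)(\kappa_i^2-\kappa_j^2)^2}
=S^2+\av{f_3^2}-n\av{f_4}.
\end{equation}
It follows from \eqref{i1} and \eqref{i2} that
\begin{equation}\label{i3}
5\,\av{\mathcal A+2\mathcal B}=3S^2+3\av{f_3^2}-(4n-S)\av{f_4}.
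\end{equation}

On the other hand, the Cauchy--Schwarz inequality gives
$$\mathcal A+2\mathcal B=\frac13\sum(\kappa_i+\kappa_j+\kappa_k)^2h_{ijk}^2\ge\frac{3\,\mathcal C^2}{S(S-n)} .$$
Write $m=\av{f_3}$. By \eqref{i1}, $\av{\mathcal A+2\mathcal B}\ge3(S-n)m^2/(4S)$. Insert this bound and \eqref{cartan} into \eqref{i3}. Since $4n-S>0$, we obtain
\begin{align*}
3\big(\av{f_3^2}-m^2\big)\ge{}&\frac{S(4n-S)(2n+6-S)}2-3S^2\\
&+m^2\Big(\frac{4(4n-S)}{4S-n}-\frac{15n-3S}{4S}\Big)\\
={}&\frac{S(2n-S)(4n+12-S)}2+m^2\,\frac{(2n-S)(7n+4S)+n^2}{4S(4S-n)} .
\end{align*}
The last term is nonnegative for $n<S\le2n$.\qed

\subsection{Proof of Corollary \ref{cor3}}
Let $R$ denote the scalar curvature. By Patodi's computation of the heat coefficients \cite{Pat70}, the spectra on $0$-, $1$- and $2$-forms determine the volume and the integrals of $R$, $R^2$, $|\mathrm{Ric}|^2$ and $|\mathrm{Rm}|^2$. On a minimal hypersurface,
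$$R=n(n-1)-S,\qquad|\mathrm{Ric}|^2=n(n-1)^2-2(n-1)S+f_4 .$$
Hence $\av S=2n$, $\av{S^2}=4n^2$ and $\av{f_4}=6n$. In particular $S\equiv2n$.

A minimal isoparametric hypersurface has $\lambda_1=n$ \cite{TY13}. So $M$ has $\lambda_1=n$ as well, and Theorem \ref{thm2} applies. Inequality \eqref{cartan} now reads
$$6n\ge6n+\frac{4(\av{f_3})^2}{7n},$$
so it must be an equality. Thus $M$ covers the Cartan hypersurface of dimension $n$. The two volumes agree, so the covering has one sheet.\qed

\begin{thebibliography}{GTYZ26}
\bibitem[Ber69]{Ber69} C. Berg, \emph{Corps convexes et potentiels sph\'eriques}, Mat.-Fys. Medd. Danske Vid. Selsk. \textbf{37} (1969), no. 6.
\bibitem[Bre13]{Bre13} S. Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. \textbf{211} (2013), 177--190.
\bibitem[Car39]{Car39} \'E. Cartan, \emph{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. \textbf{45} (1939), 335--367.
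\bibitem[Che26]{Che26} R. Chen, \emph{Yau's first eigenvalue conjecture for embedded minimal hypersurfaces with constant scalar curvature}, arXiv:2611.26893.
\bibitem[CLY84]{CLY84} S. Y. Cheng, P. Li and S. T. Yau, \emph{Heat equations on minimal submanifolds and their applications}, Amer. J. Math. \textbf{106} (1984), 1033--1065.
\bibitem[CdCK70]{CdCK70} S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, Functional Analysis and Related Fields, Springer, 1970, 59--75.
\bibitem[CG92]{CG92} J. Choe and R. Gulliver, \emph{Isoperimetric inequalities on minimal submanifolds of space forms}, Manuscripta Math. \textbf{77} (1992), 169--189.
\bibitem[GJL26]{GJL26} J. Q. Ge, K. Jia and F. G. Li, \emph{The sharp first gap for minimal submanifolds in spheres}, arXiv:2611.08126.
\bibitem[GL26]{GL26} J. Q. Ge and F. G. Li, \emph{Volume gap for minimal submanifolds in spheres, II}, arXiv:2608.21144.
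\bibitem[GTYZ26]{GTYZ26} Ge, Tan, Yan and Zhang, \emph{The second gap and rigidity in Chern's conjecture with constant cubic trace}, arXiv:2609.27661.
\bibitem[GTY]{GTY} J. Q. Ge, Z. Z. Tang and W. J. Yan, \emph{Normal scalar curvature inequality on the focal submanifolds of isoparametric hypersurfaces}, arXiv preprint, 2016.
\bibitem[Gua26]{Gua26} S. Guan, \emph{The second gap for minimal hypersurfaces in the unit sphere with constant cubic trace}, arXiv:2609.26852.
\bibitem[Law69]{Law69} H. B. Lawson, \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. \textbf{89} (1969), 187--197.
\bibitem[LXXZ26]{LXXZ26} J. Li, H. W. Xu, Z. Y. Xu and E. T. Zhao, \emph{On Chern conjecture for complete minimal hypersurfaces with constant scalar curvature in spheres}, arXiv:2611.40480.
\bibitem[OAI26]{OAI26} OpenAI, \emph{The Solomon--Yau least-volume theorem}, preprint, 2026, github.com/openai/math.
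\bibitem[Pat70]{Pat70} V. K. Patodi, \emph{Curvature and the fundamental solution of the heat operator}, J. Indian Math. Soc. \textbf{34} (1970), 269--285.
\bibitem[PT83]{PT83} C. K. Peng and C. L. Terng, \emph{The scalar curvature of minimal hypersurfaces in spheres}, Math. Ann. \textbf{266} (1983), 105--113.
\bibitem[Sim68]{Sim68} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.
\bibitem[TY13]{TY13} Z. Z. Tang and W. J. Yan, \emph{Isoparametric foliation and Yau conjecture on the first eigenvalue}, J. Differential Geom. \textbf{94} (2013), 521--540.
\bibitem[WX26]{WX26} P. Wang and Z. X. Xie, \emph{Area gaps for minimal surfaces in spheres}, arXiv:2610.28317.
\end{thebibliography}

\end{document}
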